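# On the Parameterized Complexity of Maximum Reachability Orientation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Maximum Reachability Orientation, where the undirected edges of a mixed graph must be directed so that as many ordered pairs of vertices as possible are joined by a directed path. Hörsch gave an $n^{O(k)}$-time algorithm for mixed graphs with $k$ arcs and asked whether the problem is fixed-parameter tractable in $k$. We answer this question by showing that the problem is W[1]-complete. Hardness holds even for planar mixed graphs whose undirected edges form a forest. Under the Exponential Time Hypothesis, we exclude running time $f(k)\cdot n^{o(k/\log k)}$ on general mixed graphs. For the number $\tau$ of vertices incident with arcs, we obtain matching bounds: time $n^{O(\tau)}$ suffices, while time $f(\tau)\cdot n^{o(\tau)}$ is impossible under the same hypothesis.

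## 1 Introduction

An instance of Maximum Reachability Orientation (MRO) consists of a number $K$ and a mixed graph, that is, a graph with both undirected edges and directed arcs. The task is to direct the edges so that at least $K$ ordered pairs of distinct vertices are joined by a directed path. Hakimi, Schmeichel and Young [8] solved the problem in polynomial time when there are no arcs, and asked about its complexity on mixed graphs.

Hörsch [9] showed that MRO is NP-hard and that its maximization version is APX-hard. He then studied the number $k$ of arcs, which measures the distance from the tractable case. He gave an exact algorithm running in time $n^{O(k)}$ and a $(1-\varepsilon)$-approximation running in time $f(k,\varepsilon)\cdot n^{O(1)}$. He left open whether MRO is fixed-parameter tractable (FPT) in $k$, which would strengthen both results.

**Our contributions.** Our main theorem answers this question negatively, assuming FPT $\neq$ W[1]. It also shows that, under the Exponential Time Hypothesis (ETH), the exponent of Hörsch's algorithm is optimal up to a logarithmic factor. Throughout, $f$ denotes an arbitrary computable function.

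**Theorem 1.1.** *MRO is W[1]-hard parameterized by the number $k$ of arcs, even on planar mixed graphs whose undirected edges form a forest. Unless ETH fails, it cannot be solved in time $f(k)\cdot n^{o(k/\log k)}$, or in time $f(k)\cdot n^{o(\sqrt k)}$ on planar mixed graphs.*

The optimum is an integer smaller than $n^2$, so a $(1-1/n^2)$-approximation is exact. We therefore get a lower bound for approximation schemes as well.

**Corollary 1.2.** *Unless FPT $=$ W[1], MRO has no $(1-\varepsilon)$-approximation algorithm running in time $f(k)\cdot(n/\varepsilon)^{O(1)}$.*

We next consider the number $\tau$ of *terminals*, meaning vertices incident with an arc. We always have $\tau\le 2k$, while $k$ may be quadratic in $\tau$. For this parameter, a reduction based on the Walsh–Hadamard transform removes the logarithmic loss.

**Theorem 1.3.** *Unless ETH fails, MRO cannot be solved in time $f(\tau)\cdot n^{o(\tau)}$, even when the undirected edges form a forest.*

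Finally, we give the matching upper bound and place the problem in W[1].

**Theorem 1.4.** *MRO can be solved in time $n^{O(\tau+1)}$ and belongs to W[1] parameterized by $\tau$. Consequently, it is W[1]-complete parameterized by either $k$ or $\tau$.*

**Related Work.** Hörsch, Piecyk and Szilágyi [10] showed that MRO is in XP parameterized by treewidth and complemented this with a W[1]-hardness result. Our hard instances become forests when their $k$ arcs are deleted. Thus Theorem 1.1 also gives hardness for the feedback edge number, a more restrictive parameter than treewidth.

In Steiner Orientation, the input specifies the pairs that must be connected. That problem is NP-complete on mixed graphs [1]. Parameterized by the number of pairs, it is in XP [5] and W[1]-hard [13]. These hardness results rely on prescribed pairs and an unbounded number of arcs, neither of which is available to us.

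The logarithmic loss in Theorem 1.1 is inherited from Marx's bound for subgraph isomorphism [12]. A similar loss for Bin Packing was recently removed by Bringmann, Dürr and Węgrzycki [2].

## 2 Preliminaries

In a mixed graph, *edges* are undirected and *arcs* are directed. We write $n$ for the number of vertices. An *orientation* replaces each edge by an arc with the same ends. Every vertex reaches itself, but by a *reachable pair* we mean an ordered pair $(u,v)$ of distinct vertices such that $u$ reaches $v$. A mixed graph is planar if its underlying undirected graph is planar.

An instance of Partitioned Subgraph Isomorphism (PSI) consists of simple graphs $H$ and $G'$ and a partition $(V_i)_{i\in V(H)}$ of $V(G')$. The question is whether there are vertices $v_i\in V_i$ with $v_iv_j\in E(G')$ for every $ij\in E(H)$. We assume that $H$ has no isolated vertices.

**Proposition 2.1** ([12, Corollary 6.3], [4, Theorem 14.28]). *Let $m=|E(H)|$ and $N=|V(G')|$. Under ETH, PSI has no $f(m)\cdot N^{o(m/\log m)}$-time algorithm. When $H$ is the $t\times t$ grid, PSI is W[1]-hard parameterized by $t$ and, under ETH, has no $f(t)\cdot N^{o(t)}$-time algorithm.*

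The second statement is the hardness of Grid Tiling, which is a special case of PSI. The next proposition follows from the sparsification lemma by the usual splitting of variables.

**Proposition 2.2** ([11]). *Under ETH, there is $\delta>0$ such that satisfiability of CNF formulas with $\nu$ variables cannot be decided in time $O(2^{\delta\nu})$, even if every clause has at most three literals and every variable occurs in at most three clauses.*

We also use the machine characterization of W[1]. In this model, one nondeterministic step guesses a whole number.

**Proposition 2.3** ([3]). *A problem with parameter $\kappa$ belongs to W[1] if, for some computable $g$ and polynomial $p$, it is decided by a nondeterministic random access machine with the following properties on inputs of length $L$. Its running time, register addresses and register contents are bounded by $g(\kappa)p(L)$, and all its guesses occur in its last $g(\kappa)$ steps.*

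## 3 Our Results for MRO

Section 3.1 shows that MRO can express certain systems of linear equations. A sparse system gives Theorem 1.1 in Section 3.2, and a dense one gives Theorem 1.3 in Section 3.3. Section 3.4 contains the upper bounds.

### 3.1 Encoding Linear Equations in MRO

Both hardness proofs pass through the following problem.

> **Orthogonal List Equations (OLE)**
>
> **Input:** Disjoint nonempty index sets $P,Q$; a matrix $M\in\{-1,0,1\}^{Q\times P}$ with pairwise orthogonal columns; a positive integer $D$ in unary; and a nonempty list $X_i\subseteq\mathbb Z\cap(-D,D)$ for every $i\in P\cup Q$.
>
> **Question:** Are there values $x_i\in X_i$ such that $x_q=\sum_{p\in P}M_{qp}x_p$ for every $q\in Q$?

Each variable will be represented by a long path, and its value by the position at which the orientation of that path changes direction. An arc between two such paths creates a number of reachable pairs that depends on the product of their values. Pendant leaves supply terms that depend on a single value. Because the columns are orthogonal, these two kinds of terms suffice to express the squared error of the system.

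**Selector Gadget.** Let $S\ge2$ be an integer, let $X\subseteq\mathbb Z\cap(-D,D)$, and let $w$ map $X$ to the positive integers. The *spine* is an undirected path on the vertices $s_j$ with $-SD<j<SD$, in this order. Its ends are $\ell=s_{1-SD}$ and $r=s_{SD-1}$. For each $x\in X$, attach $w(x)$ new vertices, called *leaves*, to $s_{Sx}$ by edges. Denote the resulting tree by $T$.

Add two undirected paths with $S^2$ vertices each, called *tails*. Join $\ell$ to an end of one tail by an arc, and join $r$ to an end of the other tail by an arc. In an *out-selector* both arcs leave $T$. In an *in-selector* both enter $T$.

Fix an orientation. In an out-selector, let $L$ and $R$ be the sets of vertices that reach $\ell$ and $r$, respectively, within $T$. In an in-selector, let them be the sets reached from $\ell$ and $r$ within $T$. The gadget *selects* $x\in X$ if $s_{Sx}\in L\cap R$.

**Lemma 3.1.** *A selector selects at most one value, and the following hold.*

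1. *If it selects $x$, then all spine edges point away from $s_{Sx}$ in an out-selector, and towards $s_{Sx}$ in an in-selector. Moreover, $|L|+|R|\le |V(T)|+1+w(x)$.*
2. *If it selects no value, then $|L|+|R|\le |V(T)|+1$.*
3. *For every $x\in X$, some orientation selects $x$ and attains equality in (1).*

*Proof.* By symmetry, consider an out-selector. If $s_j\in L\cap R$, every spine edge points away from $s_j$. Hence $L\cap R$ contains at most one spine vertex. A leaf can belong to $L\cap R$ only if its neighbor does. Statements (1) and (2) now follow from $|L|+|R|\le |V(T)|+|L\cap R|$.

For (3), direct the spine away from $s_{Sx}$ and every leaf edge towards the spine. Then $L\cup R=V(T)$, and $L\cap R$ consists of $s_{Sx}$ and its $w(x)$ leaves. ∎

We now connect the selectors.

**Lemma 3.2.** *Given an OLE instance with $h=|P|+|Q|$ variables and $z$ nonzero matrix entries, one can construct an equivalent MRO instance $(G,K)$ in time $(hD)^{O(1)}$. The graph $G$ has $2h+z$ arcs and $4h$ terminals, and its edges form a forest.*

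*Proof.* Double $D$ and all list entries, so that every entry is even. Put $I=P\cup Q$. For $p\in P$, let $d_p$ be the number of nonzero entries in column $p$. For $q\in Q$, put $d_q=1$. By orthogonality, the squared error of a choice $x=(x_i)_{i\in I}$ is
$$
\Pi(x):=\sum_{q\in Q}\Big(x_q-\sum_{p\in P}M_{qp}x_p\Big)^2
=\sum_{i\in I}d_ix_i^2-2\sum_{q,p}M_{qp}x_px_q. \tag{1}
$$
If $x$ is a solution, then $\Pi(x)=0$. Otherwise $\Pi(x)\ge4$, since all values are even.

Define
$$
\begin{aligned}
u_p(y)&=D^2+y^2+d_pD(D+y) &&\text{for }p\in P,\\
u_q(y)&=D^2+y^2+Dy\sum_{p\in P}M_{qp} &&\text{for }q\in Q.
\end{aligned}
$$
Set $W=7h^2D^2$, and for $i\in I$ and $y\in X_i$ set
$$
w_i(y)=W-u_i(y)-d_iy^2/2.
$$
We have $|u_i(y)|\le2hD^2$ and $d_iy^2/2\le hD^2$. Thus $w_i(y)$ is a positive integer and is at most $W+3hD^2$. Finally, put
$$
\Lambda=\sum_{i\in I}\sum_{y\in X_i}w_i(y),\qquad S=4hD\Lambda.
$$

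The graph $G$ is built as follows.

- For every $i\in I$, take a selector with parameters $S,X_i,w_i$. It is an out-selector if $i\in P$ and an in-selector if $i\in Q$. Write $T_i,\ell_i,r_i,L_i,R_i$ for the associated objects.
- If $M_{qp}=1$, add the arc $(\ell_p,\ell_q)$.
- If $M_{qp}=-1$, add the arc $(\ell_p,r_q)$.

Set
$$
C=2h\binom{S^2}{2}+S^2\sum_{i\in I}\big(|V(T_i)|+1\big),
\qquad K=C+S^2hW-hSD.
$$
All these numbers are polynomial in $hD$. The edges form a forest, and the numbers of arcs and terminals are as stated.

For each tree of this forest, either all incident arcs leave it or all enter it. Hence every orientation is acyclic, and every directed path uses at most one arc of $G$.

Fix an orientation and divide its reachable pairs into three classes. *Tail pairs* have a vertex in a tail. *Spine pairs* have both vertices on spines. The remaining pairs contain a leaf and no tail vertex, and we call them *leaf pairs*.

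**Claim 3.3.** *There are fewer than $S^2$ leaf pairs and at most $2h^2D^2S^2$ spine pairs. The number of tail pairs is at most*
$$
2h\binom{S^2}{2}+S^2\sum_{i\in I}(|L_i|+|R_i|), \tag{2}
$$
*and this bound can be attained by reorienting only the tails.*

*Proof.* By acyclicity, each unordered pair of vertices is counted at most once. There are $\Lambda$ leaves and fewer than $2hSD$ spine vertices. This gives the bound on spine pairs, and bounds the number of leaf pairs by
$$
\Lambda(2hSD+\Lambda)\le S^2/2+S^2/16<S^2.
$$

The tail at $\ell_i$ contains at most $\binom{S^2}{2}$ reachable pairs. Since a path uses at most one arc of $G$, its vertices form further reachable pairs only with vertices of $L_i$. There are at most $S^2|L_i|$ such pairs. Both bounds are attained when the tail and its attaching arc form a directed path. The same argument applies at $r_i$. ◇

**Claim 3.4.** *If every selector $i$ selects a value $x_i$, then the number of spine pairs is exactly*
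$$
S^2\Big(\sum_{i\in I}u_i(x_i)+\sum_{q,p}M_{qp}x_px_q\Big)-hSD.
$$

*Proof.* By Lemma 3.1, spine $i$ consists of two directed paths with a common source or a common sink. The one containing $\ell_i$ has $S(D+x_i)$ vertices, and the other has $S(D-x_i)$. So the number of reachable pairs within this spine is
$$
\binom{S(D+x_i)}2+\binom{S(D-x_i)}2=S^2(D^2+x_i^2)-SD.
$$
A pair on different spines must use the arc belonging to a nonzero entry $M_{qp}$. Exactly $S(D+x_p)$ spine vertices reach the start of this arc, and its end reaches exactly $S(D+M_{qp}x_q)$ spine vertices. The arc therefore contributes
$$
S^2\big(D(D+x_p)+DM_{qp}x_q+M_{qp}x_px_q\big)
$$
pairs. Different arcs join different pairs of spines, so summing proves the claim. ◇

Suppose that every selector $i$ selects a value $x_i$. By Lemma 3.1 and (2), there are at most $C+S^2\sum_iw_i(x_i)$ tail pairs. Adding the count of Claim 3.4 and using (1), the number of tail and spine pairs together is at most
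$$
C-hSD+S^2\Big(hW-\sum_i\frac{d_ix_i^2}{2}+\sum_{q,p}M_{qp}x_px_q\Big)
=K-\frac{S^2}{2}\Pi(x). \tag{3}
$$
By Lemma 3.1(3) and Claim 3.3, for every choice $x$ there is an orientation attaining this bound. In particular, a solution of the OLE instance gives at least $K$ reachable pairs.

Conversely, consider an orientation with at least $K$ reachable pairs. Suppose that some selector selects no value. By Lemma 3.1 and Claim 3.3, the number of reachable pairs is then less than
$$
\begin{aligned}
C+S^2(h-1)(W+3hD^2)+2h^2D^2S^2+S^2
&\le C+S^2(hW-2h^2D^2+1)\\
&\le C+S^2hW-S^2\\
&\le K,
\end{aligned}
$$
where the last step uses $S\ge hD$. This is a contradiction.

Thus every selector selects a value. By (3) and the bound on leaf pairs,
$$
K<K-S^2\Pi(x)/2+S^2.
$$
Hence $\Pi(x)<2$, and the selected values solve the OLE instance. ∎

### 3.2 W[1]-hardness of MRO Parameterized by the Number of Arcs

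We encode edges as sums of vertex labels from a Sidon set. This is a standard device, and our labels are a variant of the construction of Erdős and Turán [6].

*Proof of Theorem 1.1.* Take a PSI instance with $V(G')=\{1,\dots,N\}$ and $m=|E(H)|$. We may assume that $G'$ has an edge between $V_i$ and $V_j$ for every $ij\in E(H)$, since otherwise the answer is no.

Label each vertex $v$ by $a(v)=v+(2N+1)v^2$. Dividing $a(v)+a(w)$ by $2N+1$ gives remainder $v+w$ and quotient $v^2+w^2$. Hence this sum determines $\{v,w\}$. All labels are at most $4N^3$, so we may take $D=9N^3$.

Let $P=V(H)$ and $X_i=\{a(v):v\in V_i\}$. For every edge $e=ij$ of $H$, with its ends in a fixed order, add two indices $e^+,e^-$ to $Q$. Their equations are
$$
x_{e^+}=x_i+x_j,\qquad x_{e^-}=x_i-x_j,
$$
and their lists are
$$
X_{e^\pm}=\{a(v)\pm a(w):v\in V_i,\ w\in V_j,\ vw\in E(G')\}.
$$
Distinct columns $i,j$ have disjoint supports unless $ij\in E(H)$. In that case their inner product is $1-1=0$. Thus we have an instance of OLE.

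A solution $(v_i)$ of PSI gives a solution of OLE with $x_i=a(v_i)$. Conversely, take a solution of OLE and write $x_i=a(v_i)$ with $v_i\in V_i$. For every $ij\in E(H)$, the first equation gives $a(v_i)+a(v_j)=a(v)+a(w)$ for some edge $vw$ of $G'$. Therefore $\{v_i,v_j\}=\{v,w\}$, and $(v_i)$ solves PSI.

Now apply Lemma 3.2. We have $h\le4m$ and $z=4m$, so $4m\le k\le12m$. The reduction takes polynomial time, and Proposition 2.1 gives the lower bound for general mixed graphs.

It remains to check planarity. For $e=ij$, the vertices $\ell_i$ and $\ell_j$ are joined in the underlying graph by one path through $\ell_{e^+}$ and one path through the spine of $e^-$. All vertices outside these paths lie in pendant trees. Thus the underlying graph arises from $H$ by doubling edges, subdividing edges and attaching trees. It is planar whenever $H$ is planar. Taking $H$ to be the $t\times t$ grid gives $k=\Theta(t^2)$, and the remaining statements follow from Proposition 2.1. ∎

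### 3.3 A Tight Lower Bound for MRO Parameterized by the Number of Terminals

We view satisfiability as filling a $t\times t$ table whose rows and columns come from given lists. A similar view underlies the lower bounds for crossword puzzles of Gourvès et al. [7]. Checking every cell separately would require $t^2$ selectors. We check all cells with $4t$ selectors, using the fact that the Walsh–Hadamard transform turns shifts into sign changes.

*Proof of Theorem 1.3.* Let $\varphi$ be a formula with $\nu$ variables as in Proposition 2.2, with no empty clause. Fix a power of two $t=2^d$ and let $\Gamma=\mathbb F_2^d$.

**Grouping variables and clauses.** Partition the variables into groups indexed by $\Gamma$, each of size at most $\lceil\nu/t\rceil$. The *pattern* of a clause is the set of groups that it meets. There are at most $t^3$ patterns. Distribute the clauses of each pattern as evenly as possible among $t$ clause groups, also indexed by $\Gamma$.

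Let $V_{i,j}$ be the set of variables of group $i$ that occur in clause group $j$. At most $3\lceil\nu/t\rceil$ clauses meet variable group $i$. At most $3\lceil\nu/t\rceil/t+t^3$ of them lie in any one clause group. Hence all the sets $V_{i,j}$ have size at most some integer $b=O(\nu/t^2+t^3)$. For each $V_{i,j}$, fix an injective encoding of its assignments by integers in $[0,2^b)$.

A *row choice* for $i$ is an assignment to variable group $i$. For $s\in\Gamma$, let $u_{i,s}$ be the code of its restriction to $V_{i,i+s}$.

A *column choice* for $j$ is an assignment to $\bigcup_iV_{i,j}$ that satisfies clause group $j$. Let $v_{j,s}$ be the code of its restriction to $V_{j+s,j}$. If some $j$ has no column choice, we answer no.

The formula is satisfiable exactly when there are row and column choices that agree on every $V_{i,j}$, that is, when
$$
v_{j,s}=u_{j+s,s}\qquad\text{for all }j,s\in\Gamma. \tag{4}
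$$

**The equations.** Put $\beta=4t\cdot2^b$ and $D=\beta^t$. When $s\in\Gamma$ appears as an exponent, we read it as a binary number in $\{0,\dots,t-1\}$. An integer has at most one representation $\sum_sc_s\beta^s$ with integer *digits* $|c_s|<\beta/2$. Every integer with such a representation lies in $(-D,D)$.

For $a\in\Gamma$, let $\chi_a(i)=(-1)^{\langle a,i\rangle}$. The OLE instance has the following variables.

- For each $i\in\Gamma$, a variable $x_i$. Its list consists of the numbers $\sum_su_{i,s}\beta^s$ given by the row choices for $i$.
- For each $j\in\Gamma$, a variable $y_j$. Its list consists of the numbers $\sum_sv_{j,s}\beta^s$ given by the column choices for $j$.
- For each $a\in\Gamma$ and $\sigma\in\{-1,1\}$, a variable $z_{a,\sigma}$. Its list consists of all numbers $\sum_sc_s\beta^s$ with digits $|c_s|<\beta/2$ such that $c_s=0$ whenever $\chi_a(s)=-\sigma$.

The first two kinds form $P$, and the third forms $Q$. The equations are
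$$
z_{a,\sigma}=\sum_{i\in\Gamma}\chi_a(i)x_i+\sigma\sum_{j\in\Gamma}\chi_a(j)y_j. \tag{5}
$$
Two distinct columns of the same kind are orthogonal because $\sum_a\chi_a(i)\chi_a(i')=0$ for $i\ne i'$. An $x$-column and a $y$-column are orthogonal because the two values of $\sigma$ cancel.

**Claim 3.5.** *The OLE instance has a solution if and only if $\varphi$ is satisfiable.*

*Proof.* Fix row and column choices, and write
$$
\widehat u_s(a)=\sum_i\chi_a(i)u_{i,s},\qquad
\widehat v_s(a)=\sum_j\chi_a(j)v_{j,s}.
$$
The right-hand side of (5) equals
$$
\sum_s\big(\widehat u_s(a)+\sigma\widehat v_s(a)\big)\beta^s.
$$
Each coefficient has absolute value less than $2t\cdot2^b=\beta/2$, so these coefficients are its digits. It therefore lies in the list of $z_{a,\sigma}$ exactly when $\widehat u_s(a)+\sigma\widehat v_s(a)=0$ for all $s$ with $\chi_a(s)=-\sigma$.

For each pair $(a,s)$, exactly one $\sigma$ satisfies $\chi_a(s)=-\sigma$. Thus our choices extend to a solution exactly when
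$$
\widehat v_s(a)=\chi_a(s)\widehat u_s(a)=\sum_j\chi_a(j)u_{j+s,s}
\qquad\text{for all }a,s\in\Gamma.
$$
The matrix $(\chi_a(j))_{a,j}$ is invertible, so this condition is equivalent to (4). ◇

We have $h=4t$ and $D=2^{O(\nu/t+t^4)}$, and the lists can be enumerated in time $2^{O(\nu/t+t^4)}$. Lemma 3.2 therefore gives an equivalent MRO instance with $\tau=16t$. For fixed $t$, its size and construction time are $O(2^{c\nu/t})$, where $c$ is an absolute constant.

Suppose that MRO can be solved in time $f(\tau)\cdot n^{\tau\eta(\tau)}$ with $\eta(\tau)\to0$. For every fixed $t$, we can then decide $\varphi$ in time
$$
O\big(2^{c\nu/t}+2^{16c\,\eta(16t)\nu}\big).
$$
For a sufficiently large constant $t$, this contradicts Proposition 2.2. ∎

### 3.4 An Algorithm for MRO and Membership in W[1]

We allow positive integer vertex weights $\omega$ of total $n$. The *value* of an orientation is the sum of $\omega(u)\omega(v)$ over all $(u,v)$ such that $u$ reaches $v$, including $u=v$. With unit weights, this is the number of reachable pairs plus $n$.

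We begin with a standard preprocessing step (compare [5, 8]). Call a cycle of the underlying multigraph *orientable* if some orientation makes it a directed cycle.

**Lemma 3.6.** *In polynomial time, we can reduce to a weighted instance with the same optimum value and at most $\tau$ terminals, in which the edges form a forest $F$. Moreover, in every orientation, a directed path with both ends in one tree of $F$ lies entirely in that tree.*

*Proof.* An orientable cycle can be found by testing, for each edge or arc, whether the rest of the graph contains a suitable return path. Contract such a cycle to one vertex carrying its total weight, and delete loops.

Contracting the cycle in any orientation preserves all existing reachabilities, so the optimum does not decrease. Conversely, any orientation of the contracted graph lifts to one of the same value by directing the cycle cyclically and its chords arbitrarily. The number of terminals does not increase.

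Repeat until no orientable cycle remains. The edges then form a forest. Suppose that a directed path with both ends in a tree $T$ does not lie in $T$. It contains a subpath with both ends in $T$ that has no inner vertex in $T$ and is not an edge of $T$. Together with the path in $T$ between its ends, this subpath forms an orientable cycle, a contradiction. ∎

We next *cut* some edges of $F$. The components that remain are *parts*. A *port* is a vertex incident with an arc or a cut edge.

**Lemma 3.7.** *In polynomial time, we can choose at most $4\tau$ cut edges so that every part has at most two ports and at most $4\tau$ parts have a port.*

*Proof.* Let $F_0$ consist of the terminals and all paths of $F$ between them. Let $Z$ consist of the terminals and the vertices of degree at least three in $F_0$. Every leaf of $F_0$ is a terminal, so $|Z|\le2\tau$.

The edges of $F_0$ split into at most $2\tau$ paths with ends in $Z$ and no inner vertex in $Z$. Cut the first and last edge of each. A part meets $F_0$ in nothing, in one vertex of $Z$, or in the interior of one of these paths. In the last case, its ports are the ends of that interior. Both bounds follow. ∎

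Consider an oriented tree with at most two marked vertices. The *type* of a vertex records which marked vertices it reaches and which marked vertices reach it. There are at most 16 types. The *signature* of the orientation consists of its value, the types of the marked vertices, and the total weight of each type. There are $n^{O(1)}$ possible signatures.

**Lemma 3.8.** *For a weighted tree with one or two marked vertices, all realizable signatures can be listed in polynomial time.*

*Proof.* Root the tree at a marked vertex and assemble it from single vertices, bottom-up. Each step joins a completed child subtree $Y_2$, rooted at $r_2$, to a partial subtree $Y_1$, rooted at its parent $r_1$. In every intermediate tree, mark its root and, if present, the second originally marked vertex.

Suppose that the new edge is directed from $r_1$ to $r_2$. The new reachable pairs are exactly those $(u,v)$ for which $u$ reaches $r_1$ in $Y_1$ and $r_2$ reaches $v$ in $Y_2$. Their total weight is determined by the two signatures. The new type of a vertex is determined by its old type and the types of the marked vertices. Hence the two signatures determine the new one. The opposite direction is symmetric.

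Trying both directions and all pairs of realizable signatures takes polynomial time per step. ∎

*Proof of Theorem 1.4.* Apply Lemmas 3.6 and 3.7. A part without ports is a connected component of the mixed graph. We compute its optimum with Lemma 3.8, marking any vertex. For every other part, we mark its ports and list its realizable signatures.

Now choose one signature for each of these at most $4\tau$ parts, and a direction for each cut edge. Every such choice is realized by an orientation, because the parts are disjoint. We show that the choice determines the value of that orientation.

By Lemma 3.6, reachability between two vertices of the same part depends only on that part. Their contribution is therefore recorded in its signature.

For the other pairs, form a digraph $J$ on the at most $8\tau$ ports. Include the original arcs, the directed cut edges, and an arc from one port of a part to the other whenever the first reaches the second within that part. Let $u$ and $v$ lie in different parts. Then $u$ reaches $v$ exactly when there are ports $a,b$ such that $u$ reaches $a$ within its part, $a$ reaches $b$ in $J$, and $b$ reaches $v$ within its part.

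Given $J$, this condition depends only on the parts and types of $u$ and $v$. Thus the contribution of all such pairs is a sum of $O(\tau^2)$ products of weights stored in the signatures. Trying all choices solves MRO in time $n^{O(\tau+1)}$.

For membership in W[1], first compute deterministically the signature lists, the adjacency table of the ports, and a multiplication table for integers up to $n$. Then guess the $O(\tau)$ list indices and directions. Constructing $J$, computing the value and comparing it with $K+n$ take a number of steps bounded by a computable function of $\tau$. All numbers are polynomially bounded, as we may assume $K\le n^2$. Proposition 2.3 applies.

Finally, $\tau\le2k$. Hence membership for $\tau$ implies membership for $k$, and the hardness for $k$ in Theorem 1.1 implies hardness for $\tau$. ∎

## 4 Conclusions

We answered Hörsch's question by proving that Maximum Reachability Orientation is W[1]-complete parameterized by the number of arcs. Under ETH, we also determined the optimal exponent for the number of terminals up to a constant factor. Three questions remain.

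1. Our bounds for the number of arcs differ by a factor of $\log k$ in the exponent. Does ETH exclude time $f(k)\cdot n^{o(k)}$? The reduction in Section 3.3 does not show this, since it uses $\Theta(\tau^2)$ arcs.
2. Can planar instances be solved in time $f(k)\cdot n^{O(\sqrt k)}$?
3. Our selectors use long undirected paths. Is MRO fixed-parameter tractable in the number of arcs plus the length of a longest path of undirected edges?
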